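\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{MAIN THEOREM}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The shortest geodesic loop at a point of a surface]{Essential triples, convex peelings and the shortest geodesic loop at a point of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rotman, every point of a closed Riemannian surface of diameter $d$ is the base of a geodesic loop of length at most $4d$.
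We show that this bound is not optimal: it can be replaced by $7d/2$.
We then construct spheres on which every geodesic loop at a certain point is longer than $(10/3-\eps)d$.
The same construction shows that the area term in an estimate of Liokumovich, Nabutovsky and Rotman has the right order.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a smooth, closed, connected Riemannian manifold of diameter $d$, and fix a point $p\in M$.
A \emph{geodesic loop} at $p$ is a nonconstant geodesic that starts and ends at $p$, possibly with a corner there.
We write $\ell$ for the least length of such a loop, and $\rho$ for the greatest distance from $p$ to a point of $M$, so that $d/2\le\rho\le d$.

If $M$ is not simply connected, a shortest noncontractible loop at $p$ gives $\ell\le 2\rho$.
In the simply connected case, geodesic loops exist by the work of J.-P. Serre \cite{Serre}, but they need not minimize length in any class.
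In 2008, R. Rotman found an estimate that involves no curvature assumption.

\begin{theorem}[\cite{Rotman}]
If $M$ has dimension $n$, then $\ell\le 2nd$.
\end{theorem}

Let $C$ be the least constant such that $\ell\le Cd$ at every point of every closed surface.
Rotman's theorem gives $C\le4$, and the round sphere gives $C\ge2$.
In 2009, F. Balacheff, C. Croke and M. Katz \cite{BCK} found nearly round spheres of diameter less than $\pi$ whose geodesics are all simple, closed and of length $2\pi$. Hence $C>2$.
Linear bounds for the $k$-th shortest loop on a surface were obtained in \cite{NR11} and \cite{Cheng}.
In 2015, Y. Liokumovich, A. Nabutovsky and R. Rotman \cite[Section 9]{LNR} proved that on a sphere of area $A$
\begin{equation}\label{eq:LNR}
\ell\le 2d+664\sqrt A .
\end{equation}
They also suggested that $\ell>2d$ should be possible on arbitrarily thin spheres.

To our knowledge, the best published bounds for arbitrary surfaces are still $2<C\le4$. This leaves the following problem open.

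\begin{problem}\label{problem}
Is Rotman's constant $4$ optimal for surfaces? If not, what is the optimal constant?
\end{problem}

The number $4$ comes from a configuration that also appears in the work on closed geodesics in \cite{Croke}, \cite{Maeda}, \cite{NR02} and \cite{Sabourau}.
One finds three minimizing geodesics from $p$ to a point $v$ that carry the fundamental class of the sphere; we call this an \emph{essential triple}.
The longest curve in the resulting sweepout runs along two of them once and along the third one twice.
That argument only uses distances from $p$, and it gives $\ell\le4\rho$.
We use the distances from $v$ as well, in order to move the vertex of the triple halfway towards $p$.

\begin{maintheorem}\label{A}
At every point of a closed Riemannian surface,
\[
\ell\le\min\Big\{4\rho,\ d+\frac52\rho\Big\}\le\frac72\,d .
\]
\end{maintheorem}

There is little room for further improvement.

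\begin{maintheorem}\label{B}
For all $s>0$ and $\eps>0$ there is a smooth Riemannian $2$-sphere with a point $p$ such that
\[
\ell\ge 4+2s-\eps,\qquad \rho\le 1+s+\eps,\qquad s\le d\le\max\Big\{\frac32,\ 1+s\Big\}+\eps .
\]
Its area is bounded by a number that depends only on $\eps$.
\end{maintheorem}

As $s$ and $\eps$ tend to $0$, these spheres approach equality in both $\ell\le4\rho$ and $\ell\le d+5\rho/2$.
The choice $s=1/2$ gives the lower bound in the following statement.

\begin{cor}
$10/3\le C\le 7/2$.
\end{cor}

This settles the first question in Problem \ref{problem}.
For the second, it locates $C$ in an interval of length $1/6$; we do not determine the exact value.

If instead we fix $\eps=1/3$ and take $s\ge1/2$, then $\ell\ge 2d+1$, while the area stays bounded as $s\to\infty$.
So thin spheres with $\ell>2d$ do exist, and \eqref{eq:LNR} is optimal up to the value of the coefficient $664$.

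\begin{cor}
There is $c_0>0$ such that pointed spheres with $\ell\ge 2d+c_0\sqrt A$ exist with $\sqrt A/d$ arbitrarily small.
\end{cor}

The paper is organized as follows.
In Section \ref{sec:triples} we define essential triples and recover the bound $4\rho$.
In Section \ref{sec:peeling} we fill a convex polygon with nested short loops.
Section \ref{sec:A} combines both tools to prove Main Theorem \ref{A}.
In Section \ref{sec:table} we build a billiard table with no short orthogonal trajectories, and in Section \ref{sec:B} we close it up to a sphere and prove Main Theorem \ref{B}.

\section{Notation}

A \emph{segment} is a minimizing geodesic.
We write $|\eta|$ for the length of a path, $\bar\eta$ for its reverse, and $\eta\eta'$ for $\eta$ followed by $\eta'$.
Spaces of paths carry the $W^{1,2}$ topology, in which length, concatenation and restriction are continuous.
None of the quantities below depends on the parametrization, and we use arc length when we refer to points of a segment.
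We put
\[
H(x)=\dist(p,x).
\]

Main Theorem \ref{A} is clear if $\ell\le2\rho$.
In Sections \ref{sec:triples} to \ref{sec:A} we therefore assume that $\ell>2\rho$.
In particular $M$ is a sphere, which we orient.

\section{Essential triples}\label{sec:triples}

This section restates a known filling argument (see \cite{Gromov}, \cite{NR02}, \cite{Sabourau}, \cite{Rotman}) in terms of an integer that we can follow along deformations.

\subsection{The area enclosed by a short loop}

Multiply the area form of $M$ by a constant so that its integral is $1$.
Integration over a disc spanning a loop $\gamma$ gives $\mathcal A(\gamma)\in\mathbb R/\mathbb Z$.
Equivalently, $\mathcal A$ is the holonomy of a circle bundle with that curvature.
It is continuous, additive under concatenation, and unchanged by the removal of a subpath of the form $\bar\eta\eta$.

Let $\Omega_L$ be the open set of loops at $p$ of length less than $L$.

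\begin{lem}\label{lem:morse}
For $0<L\le\ell$, the space $\Omega_L$ is connected and simply connected.
\end{lem}

\begin{proof}
A compact family in $\Omega_L$ can be deformed, without increasing lengths, to a family of broken geodesics of constant speed.
Their energies $\int_0^1|\dot\gamma|^2$ are less than $L^2$.
The only critical point of the energy below $L^2$ is the constant loop, so the family can be contracted through loops of energy less than $L^2$ (see \cite[\S\S16--17]{Milnor}).
Such loops belong to $\Omega_L$.
\end{proof}

Thus $\mathcal A$ has a unique continuous lift $\omega:\Omega_\ell\to\mathbb R$ that vanishes at the constant loop.

\begin{lem}\label{lem:omega}
The function $\omega$ has the following properties.
\begin{enumerate}
\item $\omega(\bar\gamma)=-\omega(\gamma)$.
\item $\omega$ is unchanged by the removal of a subpath of the form $\bar\eta\eta$.
\item If $|\gamma|+|\gamma'|<\ell$, then $\omega(\gamma\gamma')=\omega(\gamma)+\omega(\gamma')$.
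\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (3), the difference of the two sides is a continuous integer valued function that vanishes on constant loops.
For (1) its domain is $\Omega_\ell$.
For (3) we use the domain $\Omega_L\times\Omega_{\ell-L}$, where $|\gamma|<L<\ell-|\gamma'|$.
Both domains are connected.
For (2), retract the subpath along itself. This keeps $\mathcal A$ constant and does not increase length.
\end{proof}

\subsection{The index of a triple}

\begin{dfn}
A collection of paths from $p$ to a common endpoint is \textbf{admissible} if the lengths of any two of them add up to less than $\ell$.
The \textbf{index} of an admissible triple is
\[
c(\eta_1,\eta_2,\eta_3)=\omega(\eta_1\bar\eta_2)+\omega(\eta_2\bar\eta_3)+\omega(\eta_3\bar\eta_1).
\]
The triple is \textbf{essential} if its index is not zero.
\end{dfn}

\begin{lem}\label{lem:index}
The index has the following properties.
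\begin{enumerate}
\item It is an integer, it is alternating, and it is locally constant on the space of admissible triples with variable endpoint.
\item If $|\eta_1|+2|\eta_2|+|\eta_3|<\ell$, then $c(\eta_1,\eta_2,\eta_3)=0$.
\item For an admissible quadruple,
\[
c(\eta_1,\eta_2,\eta_3)-c(\eta_0,\eta_2,\eta_3)+c(\eta_0,\eta_1,\eta_3)-c(\eta_0,\eta_1,\eta_2)=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The index is continuous, and it vanishes modulo $1$ by the properties of $\mathcal A$.
It is alternating by Lemma \ref{lem:omega}(1), which also makes the terms in (3) cancel in pairs.
Under the hypothesis of (2), Lemma \ref{lem:omega} gives
\[
\omega(\eta_1\bar\eta_2)+\omega(\eta_2\bar\eta_3)=\omega(\eta_1\bar\eta_2\eta_2\bar\eta_3)=\omega(\eta_1\bar\eta_3).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:triple}
There is an essential triple of segments $\gamma_0,\gamma_1,\gamma_2$ from $p$ to some point $v$.
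Their common length $r$ satisfies $\ell\le4r\le4\rho$.
\end{prop}

\begin{proof}
Take a geodesic triangulation of $M$ with mesh less than $\ell-2\rho$, and a segment $\tau_x$ from $p$ to each vertex $x$.
For an oriented edge $[x,y]$ put $b(x,y)=\omega(\tau_x[x,y]\bar\tau_y)=-b(y,x)$.
For a positively oriented triangle $xyz$ of normalized area $a$, the number
\[
b(x,y)+b(y,z)+b(z,x)-a
\]
is an integer.
These integers add up to $-1$, so one of them is not zero.

Let the mesh tend to zero.
Along a subsequence, the chosen triangles shrink to a point $v$, and their three segments converge to segments $\gamma_0,\gamma_1,\gamma_2$.
The nonzero integers converge to $c(\gamma_0,\gamma_1,\gamma_2)$, which is therefore not zero.
Lemma \ref{lem:index}(2) gives $\ell\le4r$.
\end{proof}

\section{Peeling a convex polygon}\label{sec:peeling}

By a \emph{convex polygon} we mean a closed disc in $M$ whose boundary is a simple broken geodesic through $p$, with all interior angles at most $\pi$.
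We regard its boundary as a loop at $p$.

\begin{dfn}
A \textbf{peeling} of a convex polygon $D$ is a decreasing family of convex polygons $D_t$, $t\in[0,1]$, with $D_0=D$, whose boundary loops $a_t$, parametrized on $[0,1]$ with constant speed, depend continuously on $t$ and satisfy $|a_t|\le|a_0|$.
\end{dfn}

The next lemma is a version, with a fixed base point, of Birkhoff's shortening process in a convex domain; compare \cite{Croke} and \cite{Maeda}.

\begin{lem}\label{lem:peel}
Let $D$ be a convex polygon of perimeter less than $\ell$, and let $\delta>0$.
Then $D$ has a peeling such that $D_1$ lies in the open ball $B(p,\delta)$.
\end{lem}

\begin{proof}
Let $D'$ be a convex polygon.
Consider a subarc of its boundary loop, from $x$ to $x'$, which is shorter than both half the perimeter and the injectivity radius of $M$.
Since $D'$ is locally convex, a shortest path in $D'$ from $x$ to $x'$ is a geodesic of $M$.
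It is no longer than the subarc, so it is the unique segment $[x,x']$.
If its interior touches $\partial D'$, then it runs along $\partial D'$ and coincides with the subarc.
Otherwise it divides $D'$ into two discs.

In either case, replacing the subarc by $[x,x']$ produces a convex polygon contained in $D'$, with no greater perimeter.
We call this a \emph{cut}.
Let the second endpoint slide along the subarc from $x$ to $x'$.
Each later polygon is a cut of each earlier one, so we obtain a peeling that realizes the cut.

Let $L$ be the infimum of the perimeters of the polygons obtained from $D$ by finitely many cuts.
Suppose $L>0$, and fix $b>0$ smaller than $L/2$ and the injectivity radius.
In such a polygon with perimeter $L+e$, the ends of every subarc of length $b$ are at distance at least $b-e$, since otherwise a cut would bring the perimeter below $L$.
As $e\to0$, a subsequence of the boundary loops converges uniformly to a loop of length $L$ whose subarcs of length $b$ are segments.
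This is a geodesic loop at $p$ shorter than $\ell$, which is impossible.

Hence $L=0$, and there is a peeling with $\partial D_1\subset B(p,\delta)$.
We may assume that this ball is a disc whose total absolute curvature is less than $2\pi$.
If $D_1$ were not contained in it, $D_1$ would contain its complement and have total curvature greater than $2\pi$.
For a convex polygon this contradicts the Gauss--Bonnet formula.
\end{proof}

Given a peeling and $\xi=(t,s)\in[0,1]^2$, put $F(\xi)=a_t(s)$.
This point divides $a_t$ into two paths $\alpha_1(\xi)$ and $\alpha_2(\xi)$ from $p$ to $F(\xi)$, with
\[
a_t=\alpha_1(\xi)\,\overline{\alpha_2(\xi)} .
\]
The map $F$ need not be injective, but the following substitute for path lifting is enough for us.

\begin{lem}\label{lem:lift}
For every $x\in D\setminus D_1$, the set $F^{-1}(x)$ is nonempty and connected.
For every path $\sigma$ in $D\setminus D_1$, the set
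\[
Z(\sigma)=\{(u,\xi):F(\xi)=\sigma(u)\}
\]
is connected.
\end{lem}

\begin{proof}
Let $I$ be the closed set of those $t$ with $x\in\partial D_t$.
If $I$ were empty, the winding number of $a_t$ around $x$, in the complement of a point outside $D$, would not depend on $t$.
This is impossible because $x\in D_0\setminus D_1$.
As the discs are nested, $I$ is an interval.
The loops are simple and $x\ne p$, so the compact set $F^{-1}(x)$ projects bijectively onto $I$, and is connected.

Finally, $Z(\sigma)$ is compact and maps onto an interval with connected fibers.
\end{proof}

\section{Proof of Main Theorem \ref{A}}\label{sec:A}

Take $v$, $r$ and $\gamma_0,\gamma_1,\gamma_2$ from Proposition \ref{prop:triple}.
We must show that $\ell\le d+5r/2$, so assume the contrary.
Then $\ell>3r$, because $d\ge r$, and $3r/2>d$, because $\ell\le4r$.
Choose $0<\delta<r/2$ with
\begin{equation}\label{eq:delta}
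d+\frac52r+\delta<\ell,\qquad 2\delta<\frac32r-d .
\end{equation}

The index is alternating, so the three segments are distinct, and they divide $M$ into three discs.
At most one of these has an angle of at least $\pi$ at $p$, and the same holds at $v$.
Thus one of the discs is a convex polygon $D$.
After relabeling, its boundary loop is $\gamma_1\bar\gamma_2$.
Put
\[
\kappa=c(\gamma_0,\gamma_1,\gamma_2)\ne0 .
\]
Fix a peeling of $D$ as in Lemma \ref{lem:peel}.
Both paths $\alpha_i(\xi)$ have length at least $H(F(\xi))$, and therefore
\begin{equation}\label{eq:alpha}
|\alpha_1(\xi)|+|\alpha_2(\xi)|\le2r,\qquad |\alpha_i(\xi)|\le 2r-H(F(\xi)).
\end{equation}

We will work on the level set
\[
Y=\{y\in D:H(y)=r/2\}.
\]

\begin{dfn}
A \textbf{marking} of $y\in Y$ consists of a segment $\sigma\subset D$ from $v$ to $y$, a segment $\tau\subset D$ from $p$ to $y$, and a point $\xi\in F^{-1}(y)$.
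\end{dfn}

Every $y\in Y$ has a marking.
Indeed, if a segment from $v$ or $p$ to $y$ leaves $D$, we can replace its part up to its last point on $\partial D$ by an arc of $\gamma_1$ or $\gamma_2$ of the same length.
The space of all markings of points of $Y$ is compact.

\subsection{Moving the vertex to $Y$}

\begin{lem}\label{lem:track}
For every marking, $c(\gamma_0\sigma,\alpha_1(\xi),\alpha_2(\xi))=\kappa$.
\end{lem}

\begin{proof}
The triangle inequality gives
\[
H(\sigma(u))\ge r-u,\qquad H(\sigma(u))\ge \frac r2-(d-u).
\]
Adding these and using \eqref{eq:delta}, we get $H(\sigma(u))>\delta$, so $\sigma$ avoids $D_1$.

Let $(u,\xi')\in Z(\sigma)$.
By \eqref{eq:alpha} and the second inequality above,
\[
\big|\gamma_0\,\sigma|_{[0,u]}\big|+|\alpha_i(\xi')|\le 3r+u-H(\sigma(u))\le d+\frac52r<\ell .
\]
Hence the triple $(\gamma_0\,\sigma|_{[0,u]},\alpha_1(\xi'),\alpha_2(\xi'))$ is admissible at every point of the connected set $Z(\sigma)$, and its index is constant.
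At $u=0$ and $\xi'=(0,1/2)$ this triple is $(\gamma_0,\gamma_1,\gamma_2)$.
\end{proof}

For a marking, write $\eta=\gamma_0\sigma$ and $\alpha_i=\alpha_i(\xi)$.
We have
\begin{equation}\label{eq:lengths}
|\eta|\le r+d,\qquad |\tau|=\frac r2,\qquad |\alpha_i|\le\frac32r .
\end{equation}
Together with \eqref{eq:alpha}, this shows that $\eta,\tau,\alpha_1,\alpha_2$ is an admissible quadruple.
Define
\[
m_i=c(\eta,\tau,\alpha_i),\qquad i=1,2 .
\]

\begin{lem}\label{lem:m}
For every marking, $m_2-m_1=\kappa$.
For fixed $y$ and $\sigma$, the numbers $m_i$ do not depend on $\tau$ or $\xi$.
\end{lem}

\begin{proof}
Since $|\alpha_1|+2|\tau|+|\alpha_2|\le3r<\ell$, we have $c(\tau,\alpha_1,\alpha_2)=0$.
The first claim follows from Lemma \ref{lem:track} and Lemma \ref{lem:index}(3), applied to $\eta,\tau,\alpha_1,\alpha_2$.

The numbers $m_i$ are constant on the connected set $F^{-1}(y)$.
Let $\tau'$ be another segment from $p$ to $y$.
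By \eqref{eq:lengths},
\[
|\eta|+2|\tau|+|\tau'|\le d+\frac52r<\ell,\qquad |\tau|+2|\tau'|+|\alpha_i|\le3r<\ell .
\]
So $c(\eta,\tau,\tau')=c(\tau,\tau',\alpha_i)=0$, and Lemma \ref{lem:index}(3) gives $c(\eta,\tau,\alpha_i)=c(\eta,\tau',\alpha_i)$.
\end{proof}

\subsection{Descending towards $p$}

It remains to compare two segments $\sigma,\sigma'$ from $v$ to the same point.
Lemma \ref{lem:index}(3) does not apply, because the pair $\gamma_0\sigma,\gamma_0\sigma'$ may be too long.
We will instead slide the endpoint down along $\tau$.
The key observation is that as soon as one of the paths $\alpha_i$ becomes too long for an index to be defined, the other one is so short that its index vanishes.

Let $Y_i$ be the set of points of $Y$ that have a marking with $m_i\ne0$.

\begin{lem}\label{lem:disjoint}
The sets $Y_1$ and $Y_2$ are disjoint.
\end{lem}

\begin{proof}
Suppose that $y$ lies in both.
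By Lemma \ref{lem:m}, there are markings $(\sigma_1,\tau,\xi_0)$ and $(\sigma_2,\tau,\xi_0)$ of $y$, with $m_1\ne0$ for the first and $m_2\ne0$ for the second.

For $u\in[\delta,r/2]$, let $\tau_u=\tau|_{[0,u]}$.
Let $\eta_{i,u}$ be the path $\gamma_0\sigma_i$, followed by $\bar\tau$ from $y$ to $\tau(u)$.
Then
\[
|\eta_{i,u}|\le d+\frac32r-u .
\]
The set $Z=Z(\tau|_{[\delta,r/2]})$ is connected by Lemma \ref{lem:lift}.
To each $(u,\xi)\in Z$ we associate the two triples
\[
T_i=(\eta_{i,u},\tau_u,\alpha_i(\xi)),\qquad i=1,2 .
\]
By \eqref{eq:delta} and Lemma \ref{lem:index}(2):
\begin{enumerate}
\item[(a)] if $|\alpha_i(\xi)|\le r+u$, then $T_i$ is admissible;
\item[(b)] if $|\alpha_i(\xi)|\le r-u+\delta$, then $T_i$ has index zero.
\end{enumerate}

Let $W\subset Z$ be the set where, for both values of $i$, we have $|\alpha_i(\xi)|\le r+u$ and $T_i$ is essential.
It is closed, by (a) and the local constancy of the index.
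It contains $(r/2,\xi_0)$, by \eqref{eq:lengths}.

At a point of $W$, (b) shows that both $|\alpha_i(\xi)|$ exceed $r-u+\delta$.
Their sum is at most $2r$, so
\[
|\alpha_1(\xi)|<r+u-\delta,\qquad |\alpha_2(\xi)|<r+u-\delta,\qquad u>\delta .
\]
The first two inequalities show that $W$ is open in $Z$, and hence $W=Z$.
But $Z$ has points with $u=\delta$, which contradicts the third.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{A}]
The sets $Y_1$ and $Y_2$ are compact, because $m_1$ and $m_2$ are locally constant on the space of markings.
They cover $Y$ because $m_2-m_1\ne0$, and they are disjoint by Lemma \ref{lem:disjoint}.

The only point of $Y$ on $\gamma_1$ is $\gamma_1(r/2)$.
It has a marking with $\tau=\alpha_1=\gamma_1|_{[0,r/2]}$, for which $m_1=0$ and hence $m_2\ne0$.
So this point lies in $Y_2$, and $\gamma_1$ joins $p$ to $v$ in $D\setminus Y_1$.
In the same way, $\gamma_2$ joins $p$ to $v$ in $D\setminus Y_2$.

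The relatively open sets $D\setminus Y_1$ and $D\setminus Y_2$ cover the disc $D$, whose first homology vanishes.
By the Mayer--Vietoris sequence, $p$ and $v$ are joined by a path in their intersection $D\setminus Y$.
Along that path the function $H$ goes from $0$ to $r$ without taking the value $r/2$.
This contradiction proves $\ell\le d+5r/2$.
Since $\ell\le4r$ and $r\le\rho\le d$, the theorem follows.
\end{proof}

\section{A billiard table without short orthogonal trajectories}\label{sec:table}

\begin{dfn}
A \textbf{table} is a Riemannian disc $K$ with geodesic boundary whose double is smooth.
A \textbf{trajectory} is the projection to $K$ of a unit speed geodesic of the double.
It is \textbf{orthogonal} if it has positive length, and begins and ends perpendicularly to $\partial K$.
\end{dfn}

A trajectory that starts perpendicularly to $\partial K$ meets $\partial K$ only transversally, and these meetings divide it into \emph{chords}.

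Our table is a triangle with three long legs.
Along the axis of each leg we insert a narrow lane in which travel is fast, a device that goes back to Hedlund \cite{Hedlund}.

\subsection{Construction of the table}

We choose a small $\eps>0$, then $0<\phi<\eps/100$, and finally $w>0$ sufficiently small in terms of $\eps$ and $\phi$.
The constants implicit in $O(\eps)$ are absolute.

Put $R_0=1/\sin\phi$, so that $\eps R_0>100$.
In polar coordinates on the Euclidean plane, consider the kite
\[
Q=\{(R,\theta):|\theta|\le\phi,\ R\cos(\phi-|\theta|)\le\cot\phi\}.
\]
Its two short sides have length $1$.
They are perpendicular to the long sides and meet at $q=(R_0,0)$.
Glue three copies of $Q$ cyclically along the short sides.
The result is a triangle with geodesic sides and angles $2\phi$, flat except for a cone point $q$ of angle $3\pi-6\phi>2\pi$.
We modify it in three steps.

\begin{description}
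\item[The center]
Let $B$ be the disc of radius $\eps/4$ around $q$.
Smooth the cone point inside $B$, using a rotationally symmetric metric of nonpositive curvature and diameter $O(\eps)$.
Call the resulting triangle $T$.

\item[The tips]
In each kite, replace the part $R\le1$ by the region $1/2\le R\le1$, $|\theta|\le\phi$, with metric $dR^2+\psi(R)^2d\theta^2$.
Here $\psi'>0$, $\psi(R)=R$ near $1$, and $\psi(R)=\frac{\pi}{2\phi}(R-\frac12)$ near $1/2$.
The corner becomes a smooth boundary point.
We put $\psi(R)=R$ for $R\ge1$.

\item[The lanes]
Choose smooth functions $\chi,\beta$ with values in $[0,1]$.
The function $\chi$ is supported in $(1,R_0-\eps)$ and equals $1$ on $[2,R_0-2\eps]$.
The function $\beta$ is supported in $(-1,1)$ and equals $1$ near $0$.
In each kite, outside $B$, use the metric
\[
N^2dR^2+\psi^2d\theta^2,\qquad N=(3\sin\phi)^{\chi(R)\beta(\theta/w)} .
\]
Thus $3\sin\phi\le N\le1$, and $N=1$ outside the \emph{lane} $|\theta|\le w$.
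\end{description}

The result is a table $K$.

\subsection{Distances}

Outside $B$ and the tips, define
\[
h=R\sin\phi,\qquad z=R\sin\big(\phi-\max\{|\theta|,w\}\big).
\]
Put $h=z=0$ on the tips and $h=z=1$ on $B$.
Then $0\le z\le h\le1$, we have $z=0$ on $\partial K$, and $z=h-O(\eps)$ on the lanes.

\begin{lem}\label{lem:dist}
Let $x,x'\in K$.
\begin{enumerate}
\item If $f$ is one of $z$, $3h$ and $2h+z$, then $|f(x)-f(x')|\le\dist(x,x')+O(\eps)$.
\item $\dist(x,\partial K)\le z(x)+O(\eps)$.
\item If $z(x)\ge1/2$, then $\dist(x,B)\le3-3z(x)+O(\eps)$.
\end{enumerate}
\end{lem}

\begin{proof}
Away from $B$ and the tips, each function in (1) is continuous and piecewise smooth.
In a lane it depends only on $R$, with derivative at most $3\sin\phi\le N$, so $|df|\le1$.
Outside the lanes, $|df|\le1+2\sin\phi$.
Truncating $f$ within $O(\eps)$ of its extreme values makes it constant near $B$ and near the tips, and hence $(1+2\sin\phi)$-Lipschitz on $K$.
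This proves (1).

For (2), follow the Euclidean perpendicular to the nearest side, or an arc with constant $R$ if $x$ is in a tip.
The lanes only shorten this path, and $B$ contributes $O(\eps)$.

For (3), follow the Euclidean perpendicular to the axis $\theta=0$, and then the axis up to $B$.
The length is at most $(h-z)+3(1-h)+O(\eps)$, and $h\ge z$.
\end{proof}

\subsection{Trajectories in a leg}

We call the part $R\le R_0-\eps/2$ of a kite a \emph{leg}.
It is a full circular sector, because $R_0-\cot\phi<\phi$, and it is disjoint from $B$.
Along a trajectory in a leg, the momentum $P=N^2\dot R$ is continuous at reflections and satisfies
\begin{equation}\label{eq:P}
\dot P=N\,\partial_RN\,\dot R^2+\psi\psi'\,\dot\theta^2 ,
\end{equation}
except at the pole $R=1/2$.

\begin{lem}\label{lem:leg}
No orthogonal trajectory is contained in a leg.
\end{lem}

\begin{proof}
Consider a time at which $R$ is greatest.
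There $\dot R=0$, also if this time is an endpoint.
By \eqref{eq:P} we have $\dot P>0$, so $R$ has a strict local minimum, a contradiction.
\end{proof}

The next lemma says that a chord with $\dot R=0$ somewhere cannot make use of the lane.

\begin{lem}\label{lem:cross}
Suppose a geodesic has $\dot R=0$ at a point with $2\le R\le R_0-\eps$.
Then, in either direction, it reaches $\partial K$ with $\theta$ strictly monotone and with $R$ changing by less than $\eps/2$.
\end{lem}

\begin{proof}
Follow the geodesic as long as $|P|\le\frac52\sin\phi$ and $R$ has changed by at most $\eps/2$.
Then $|P|/N\le5/6$, so
\[
R|\dot\theta|=\sqrt{1-P^2/N^2}>\frac12 ,
\]
and we can use $\theta$ as a parameter.
From \eqref{eq:P} and the definition of $P$,
\[
\Big|\frac{dP}{d\theta}\Big|\le 1+2R_0\,|\partial_R\log N|,\qquad
\Big|\frac{dR}{d\theta}\Big|\le\frac5{N^2}.
\]
The functions $\partial_R\log N$ and $1/N$ are bounded independently of $w$, and $N=1$ for $|\theta|\ge w$.
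The range of $\theta$ has length at most $2\phi$.
Hence, up to errors that tend to zero with $w$, we have $|P|\le2\phi$, and $R$ changes by at most $10\phi$.
For small $w$ neither of our two constraints is ever attained, and the lemma follows.
\end{proof}

\subsection{The length of orthogonal trajectories}

\begin{prop}\label{prop:table}
Every orthogonal trajectory of $K$ has length at least $4-O(\eps)$.
\end{prop}

\begin{proof}
Let $\gamma$ be an orthogonal trajectory of length at most $4$.

\smallskip
\emph{Case 1: $h\le1-\eps$ at one end.}
We may assume that this is the initial point, and we write $h_0$ for the value of $h$ there.
By Lemma \ref{lem:leg}, $\gamma$ leaves the leg in which it starts.
For this, $R$ must increase by more than $99$, whereas $|\dot R|\le1$ outside the lane.
So $\gamma$ has a last point $x$ in the lane before it first leaves the leg, and $R(x)\ge R_0-5$.
Thus $h(x)$ and $z(x)$ are $1-O(\eps)$.
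By Lemma \ref{lem:dist}(1) for $z$, the part of $\gamma$ after $x$ has length at least $1-O(\eps)$.

We claim that the part before $x$ has length at least $3-O(\eps)$.
If $h_0\le\eps$, this is Lemma \ref{lem:dist}(1) for $3h$.
If $h_0>\eps$, Lemma \ref{lem:cross} applies to the first chord.
That chord crosses the axis and ends at a point $x_1$ of th opposite side, with $R$ changing by less than $\eps/2$.
In particular $x_1$ comes before $x$.
Using $z$, the first chord has length at least $2h_0-O(\eps)$.
Using $2h+z$, the part from $x_1$ to $x$ has length at least $3-2h_0-O(\eps)$.
The claim follows, and so does the proposition in this case.

\smallskip
\emph{Case 2: $h>1-\eps$ at both ends.}
The first chord is a Euclidean perpendicular to a side until it meets a lane or $B$, where $z=1-O(\eps)$.
It must then return to $\partial K$, so its length is at least $2-O(\eps)$.
The same holds for the last chord.
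It therefore suffices to show that $\gamma$ is not a single chord.

Suppose it is, and that it avoids the region $R\le R_0-\eps$ of every kite.
Then it is a geodesic of $T$ perpendicular to $\partial T$ at both ends.
The triangle $T$ is convex, simply connected and nonpositively curved.
Its geodesics are determined by their endpoints, so the ends of $\gamma$ lie on different sides.
But then $\gamma$ cuts off a triangle with two right angles, which is impossible.

So $\gamma$ meets the region $R\le R_0-\eps$ of some kite.
Take a point of $\gamma$ in this region at which $R$ is least. There $\dot R=0$.
This point is within distance $2$ of an end of $\gamma$, so Lemma \ref{lem:dist}(1) gives $h\ge1/3-O(\eps)$, and $R>2$.
By Lemma \ref{lem:cross}, the whole chord lies in a leg.
This contradicts Lemma \ref{lem:leg}.
\end{proof}

\section{Proof of Main Theorem \ref{B}}\label{sec:B}

We close up the table with a cap that narrows abruptly into a thin needle of length $s$.
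The abrupt part acts as a mirror on geodesics, and it also brings all points of $\partial K$ close together.
Billiards as limits of geodesic flows go back to Birkhoff \cite{Birkhoff}.

\subsection{A product collar}

In Fermi coordinates along $\partial K$ the metric is $dt^2+j(x,t)^2dx^2$, with $j=1+O(t^2)$.
Cutting off $j-1$ in a thin collar gives tables that are products near the boundary and converge to $K$ in the $C^1$ topology.

Orthogonal trajectories of these tables, if their lengths are bounded, subconverge to an orthogonal trajectory of $K$.
Indeed, they are geodesics in the doubles, and the Christoffel symbols converge uniformly.
Their lengths cannot tend to zero, because the normal geodesics in a fixed collar are unchanged.

We may therefore assume that $K$ is a product near $\partial K$, and that Lemma \ref{lem:dist} and Proposition \ref{prop:table} still hold.

\subsection{The cap}

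Fix a smooth function $f:[0,\infty)\to(0,1]$ that equals $1$ near $0$, tends to $0$ at infinity, and has $f'<0$ wherever $f<1$.
For large $k$, let $M_k$ be the sphere obtained by attaching to $K$ the rotationally symmetric disc
\[
dt^2+f_k(t)^2dx^2,\qquad x\in\partial K,\quad 0\le t\le s .
\]
Here $f_k(t)=f(kt)$ for $t\le s/2$. After that $f_k$ decreases, and it equals $2\pi(s-t)/|\partial K|$ near $s$.
The metric is smooth. Let $p$ be the pole $t=s$, and let $\ell_k$ be the least length of a geodesic loop at $p$.

\begin{lem}\label{lem:cap}
If $L>0$ and $K$ has no orthogonal trajectory of length at most $L$, then $\liminf_k\ell_k\ge L+2s$.
\end{lem}

\begin{proof}
Along a geodesic in the cap, the Clairaut integral $J=f_k^2\,\dot x$ is constant.
A geodesic that enters the cap with $0<|J|<1$ turns back where $f(kt)=|J|$.
By rescaling to the fixed metric $dt^2+f(t)^2dx^2$, we see that it returns to $\partial K$ after a time $O(1/k)$, at distance $O(1/k)$ along $\partial K$ from its entry point, and with the reflected velocity.
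These estimates are uniform for $|J|$ in compact subsets of $(0,1)$.

Now take a sequence of geodesic loops at $p$ in $M_k$.
Each starts along a meridian and enters $K$ perpendicularly at time $s$.
Along a subsequence, the entry points converge.
Let $\gamma$ be the trajectory of $K$ that starts perpendicularly at the limit point.
It meets $\partial K$ finitely many times in $(0,L]$, always transversally, and by hypothesis never perpendicularly.

Applying the first paragraph at each of these reflections, we find that the loops follow $\gamma$.
They do not return to $p$ before time $s+L$, and at that time their distance to $K$ tends to zero.
They need a further length $s-o(1)$ to reach $p$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{B}]
Take $k$ large.
Proposition \ref{prop:table} and Lemma \ref{lem:cap} give
\[
\ell_k\ge4+2s-O(\eps).
\]
By Lemma \ref{lem:dist}(2), $\rho\le1+s+O(\eps)$. Clearly $d\ge s$.

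The circle $t=k^{-1/2}$ has length $f(k^{1/2})|\partial K|$, which tends to zero.
So any two points of $\partial K$ are at distance less than $\eps$ in $M_k$.
It follows that a point of the cap is within $1+s+O(\eps)$ of every point of $K$.
Two points of the cap are within $s+O(\eps)$ of each other.

For $x,x'\in K$, put $S=z(x)+z(x')$.
Going through the cap, we get
\[
\dist(x,x')\le S+O(\eps).
\]
If $S\ge3/2$, then $z(x),z(x')\ge1/2$.
Going through $B$ and using Lemma \ref{lem:dist}(3), we then get
\[
\dist(x,x')\le6-3S+O(\eps)\le\frac32+O(\eps).
\]
Altogether $d\le\max\{3/2,1+s\}+O(\eps)$.

Finally, the table does not depend on $s$, and the area of the cap tends to zero as $k\to\infty$.
Replacing $\eps$ by a small absolute multiple of it completes the proof.
\end{proof}

\section{Further questions}

The exact value of $C$ remains open.
The proof of Main Theorem \ref{A} uses the diameter only to bound distances from $v$, while the construction for Main Theorem \ref{B} has to control all pairs of points.
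We do not know whether the other pairs can be used to prove $C=10/3$.

Our upper bound relies on dimension $2$ in the construction of the peeling and in the separation argument at the end of Section \ref{sec:A}.
We do not know whether the constant $2n$ in Rotman's theorem is optimal for some $n\ge3$.

\begin{thebibliography}{LNR15}

\bibitem[BCK09]{BCK} F. Balacheff, C. Croke and M. Katz, \emph{A Zoll counterexample to a geodesic length conjecture}, Geom. Funct. Anal. 19 (2009), 1--10.

\bibitem[Bir27]{Birkhoff} G. D. Birkhoff, \emph{Dynamical systems}, Amer. Math. Soc. Colloq. Publ. 9, 1927.

\bibitem[Che22]{Cheng} H. Y. Cheng, \emph{Curvature-free linear length bounds on geodesics in closed Riemannian surfaces}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[Cro88]{Croke} C. Croke, \emph{Area and the length of the shortest closed geodesic}, J. Differential Geom. 27 (1988), 1--21.

\bibitem[Gro83]{Gromov} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.

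\bibitem[Hed32]{Hedlund} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

\bibitem[LNR15]{LNR} Y. Liokumovich, A. Nabutovsky and R. Rotman, \emph{Contracting the boundary of a Riemannian 2-disc}, Geom. Funct. Anal. 25 (2015), 1543--1574; arXiv:1205.5474.

\bibitem[Mae94]{Maeda} M. Maeda, \emph{The length of a closed geodesic on a compact surface}, Kyushu J. Math. 48 (1994), 9--18.

\bibitem[Mil63]{Milnor} J. Milnor, \emph{Morse theory}, Ann. of Math. Studies 51, Princeton University Press, 1963.

\bibitem[NR02]{NR02} A. Nabutovsky and R. Rotman, \emph{The length of the shortest closed geodesic on a 2-dimensional sphere}, Int. Math. Res. Not. 2002, no. 23, 1211--1222.

\bibitem[NR11]{NR11} A. Nabutovsky and R. Rotman, \emph{Linear bounds for lengths of geodesic loops on Riemannian 2-spheres}, J. Differential Geom. 89 (2011), 217--232.

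\bibitem[Rot08]{Rotman} R. Rotman, \emph{The length of a shortest geodesic loop at a point}, J. Differential Geom. 78 (2008), 497--519.

\bibitem[Sab04]{Sabourau} S. Sabourau, \emph{Filling radius and short closed geodesics of the 2-sphere}, Bull. Soc. Math. France 132 (2004), 105--136.

\bibitem[Ser51]{Serre} J.-P. Serre, \emph{Homologie singuli\`ere des espaces fibr\'es. Applications}, Ann. of Math. 54 (1951), 425--505.

\end{thebibliography}

\end{document}
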